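\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cm}{\underline{v}^{\circ}}
\newcommand{\cf}{\underline{u}}
\newcommand{\fcr}{\mathcal{V}_{CR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Finite Punishments for Coalitions in Repeated Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Ali and Liu's folk theorem for perfect coalitional equilibria. Each punishment is an explicit finite list of alternatives, independent of the discount factor, after which the equilibrium path restarts. The same construction proves their theorems on public and secret transfers.
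\end{abstract}

\section{Introduction}

Folk theorems describe what patient players can enforce through rewards and punishments. \citet{AL} extend this theory to games in which coalitions may deviate. Their main theorem says that a perfect coalitional equilibrium (PCE) never holds a player below her coalitional minmax, and that patient players can attain every feasible payoff strictly above these levels. The economic idea is to blame each block on one member, the scapegoat. The proof is more involved than the idea. It imports player-specific punishment payoffs, imports a lemma that turns them into infinite paths, and adds a minmax phase whose length diverges as players become patient.

This paper shows that a finite list of alternatives can do the work of all three. I measure payoffs relative to the target and add them up \emph{without discounting}. A punishment that ends has a finite total, so deterrence comes down to finitely many strict inequalities between finite sums. These survive a little discounting.

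The Prisoner's Dilemma in Table~\ref{tab:PD} illustrates the approach. The target is $(2,2)$. As Ali and Liu point out, grim trigger is not a PCE here, because the two players would jointly block the punishment.

\begin{table}[h]\centering
\begin{tabular}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{$E$}&\multicolumn{1}{c}{$S$}\\\cline{2-3}
$E$&$2,2$&$-1,3$\\\cline{2-3}
$S$&$3,-1$&$0,0$\\\cline{2-3}
\end{tabular}\qquad\qquad
\begin{tabular}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{$E$}&\multicolumn{1}{c}{$S$}\\\cline{2-3}
$E$&$0,0$&$-3,1$\\\cline{2-3}
$S$&$1,-3$&$-2,-2$\\\cline{2-3}
\end{tabular}
\caption{Stage payoffs (left) and payoffs in excess of the target (right).}\label{tab:PD}
\end{table}

Punish the row player with the two-period list $(SS,ES)$ and the column player with $(SS,SE)$, and then return to $EE$. If both block, blame a player who is not already being punished. A block earns its scapegoat an excess of at most $1$ today and $-5$ afterwards, so at most $-4$ in all. Conforming is worth at least $-3$, except at the start of her own punishment, where it is worth $-5$. But there she is blamed only if she blocks alone, and then she gets at most $-2-5=-7$. Every comparison is strict, so the scheme is a PCE when players are patient.

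In a general game, a single formula supplies such lists (Lemma~\ref{lem:words}), and a single recursion supplies the equilibrium path (Lemma~\ref{lem:path}). The resulting proof relies on no earlier result about repeated games. It covers the theorem in full: there is no dimensionality assumption or public randomization, and the target is attained exactly, even on the boundary of the feasible set.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:main} states the theorem and explains the construction, Section~\ref{sec:TU} adds transfers, and Section~\ref{sec:end} concludes. The appendix contains the proofs.

\paragraph{Related Literature:} The model, both theorems, and the scapegoat device are those of \citet{AL}, who credit \citet{DeMarzo} with scapegoats in finite horizon games. For the lower bound, I apply in general the infimum argument that they use for a common-interest example and for symmetric equilibria. Using one punishment path per player follows \citet{Abreu}; \citet{ALnote} extend his penal codes to PCE.

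Minmaxing a deviator and then rewarding the others is the idea of \citet{FM86}. \citet{ADS} show that non-equivalent utilities suffice for it. They obtain a player's long-run punishment payoff by mixing the target with her worst payoff and with a vector that separates her from the other players. The last two parts of my lists are finite counterparts of those two ingredients. Punishments that end in a return to the original path are familiar from undiscounted games \citep{Rubinstein,AS} and from the two-player theorem of \citet{FM86}. What I add is the explicit list in Lemma~\ref{lem:words}, which I have not seen elsewhere, and the short proof that it permits.

Lemma~\ref{lem:path} is a variant of the greedy argument of \citet{Sorin}. It replaces Lemma~2 of \citet{FM91}, which keeps continuation payoffs near the target. The closest earlier simplification that I know is by \citet{DG}. They generate such paths from ``self-accessible'' sets and use them to simplify the Fudenberg--Maskin theorems for individual deviations.

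\section{Model}\label{sec:model}

The setting is that of \citet{AL}. The players are $N=\{1,\dots,n\}$, and coalitions are nonempty subsets of $N$.

\paragraph{The Stage Game.} Alternatives form a compact metrizable space $A$, and payoffs are given by a continuous map $v:A\to\R^n$. A coalition $C$ that blocks $a$ may replace it with any element of $E_C(a)\subseteq A$. Each correspondence $E_C$ is continuous and compact-valued. It is also reflexive, $a\in E_C(a)$, and monotone, $E_{C'}(a)\subseteq E_C(a)$ if $C'\subseteq C$.

\paragraph{Plans and Payoffs.} A history lists, for each past period, the chosen alternative and the (possibly empty) collection of disjoint coalitions that blocked. A plan $\sigma$ assigns a default alternative $\sigma(h)$ to each history $h$. With discount factor $\delta\in[0,1)$, a path $(a_t)_{t\ge0}$ pays player $i$ the amount $(1-\delta)\sum_t\delta^tv_i(a_t)$. Write $U_i(h|\sigma)$ for her payoff from the path that follows $h$ when nobody blocks again. The payoff of a plan is its payoff at the empty history.

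\paragraph{Solution Concept.} A coalition blocks only if all its members gain, given how the plan reacts.

\begin{definition}
A plan $\sigma$ is a \textbf{perfect coalitional equilibrium} if, for every history $h$, coalition $C$, and $a'\in E_C(\sigma(h))$, some $i\in C$ has
\[
(1-\delta)v_i(a')+\delta U_i\big(h,(a',\{C\})\,\big|\,\sigma\big)\le U_i(h|\sigma).
\]
\end{definition}

\section{What Can Finite Punishments Support?}\label{sec:main}

\subsection{The Coalitional Folk Theorem}

Players $i$ and $j$ have \emph{equivalent utilities} if $v_j=kv_i+c$ on $A$ for some $k>0$ and $c\in\R$. Let $C(i)$ be the equivalence class of player $i$. Her \emph{coalitional minmax} is
\[
\cm_i:=\min_{a\in A}\ \max_{a'\in E_{C(i)}(a)}v_i(a').
\]
Let $\fcr$ consist of the points $v^*$ in the convex hull of $v(A)$ with $v^*_i>\cm_i$ for all $i$.

\begin{theorem}[{\citealp[Theorem~1]{AL}}]\label{thm:main}
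Whatever the discount factor, no PCE pays any player $i$ less than $\cm_i$. For each $v^*\in\fcr$, there is $\underline\delta<1$ such that $v^*$ is the payoff of a PCE whenever $\delta\in(\underline\delta,1)$.
\end{theorem}

The proof gives somewhat more. The punishments are finite and do not vary with $\delta$, and every continuation payoff, on or off the path, lies within a constant times $1-\delta$ of $v^*$.

\subsection{A Three-Part Punishment}

Fix a rich enough finite set $F$ of alternatives. Let $z_i(a)$ be player $i$'s excess payoff $v_i(a)-v_i^*$, rescaled so that $z_i$ is a unit vector in $\R^F$. Two players then have equivalent utilities exactly when their vectors coincide. For a large integer $L$, the punishment of player $j$ has three parts:
\begin{enumerate}
\item her minmaxing alternative, $L$ times;
\item her worst alternative in $F$, $L^3$ times;
\item each $a\in F$ in turn, $\lfloor L^2(1-z_j(a))\rfloor$ times.
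\end{enumerate}

Each part protects a different stretch of play. The second makes a punishment cost its scapegoat an amount of order $L^3$, which deters blocks during the third part and on the equilibrium path. The third is tilted against $j$: a non-equivalent player $i$ prefers it to her own third part by about $L^2(1-\ip{z_i}{z_j})>0$. This keeps her in line during the first two parts, because the first costs her at most $L$ and the second is no worse than her own. Finally, the first part disciplines $j$'s class. They cannot reach the target by blocking during it, and blocking during the second part makes them sit through it again.

It is useful to compare this with the original proof. That proof invokes two lemmas of \citet{ADS}, one of \citet{FM91}, and the one-shot deviation principle. It builds an infinite path for every equivalence class, calibrates the minmax phase to $\delta$, and checks four incentive conditions by taking limits. Here there is one infinite path, one integer $L$ to choose, and one appeal to the continuity of polynomials. Because punishments end, no individually rational punishment payoffs need to be constructed.

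\section{Do Transfers Change the Argument?}\label{sec:TU}

Only the choice of scapegoat changes in substance. In the model with transfers, a default is a pair $x=(a,T)$, where $T_{ij}\ge0$ is a payment from $i$ to $j$. Stage payoffs are $u_i(x):=v_i(a)+\sum_j(T_{ji}-T_{ij})$. A blocking coalition $C$ picks $a'\in E_C(a)$ and its members' payments. The payments of outsiders are then a given function of $C$ and $T$; if outsiders pay nothing to $C$ under $T$, they pay nothing to $C$ after the block. Histories record transfers, plans must have bounded continuation payoffs, and PCE is defined as before.

Let $\mathcal S$ be a family of non-singleton coalitions. When one of them blocks, the payments among its members are secret, and a plan is \emph{public} if it never depends on secret payments. Let $\mathcal I$ consist of $\mathcal S$ and all singletons. A coalition used as a subscript on a payoff denotes the sum over its members. For $S\in\mathcal I$, define the minmax $\cf_S:=\min_{a\in A}\max_{a'\in E_S(a)}v_S(a')$.

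\begin{theorem}[{\citealp[Theorem~5]{AL}}]\label{thm:TU}
Whatever the discount factor, no public PCE pays any $S\in\mathcal I$ a total below $\cf_S$. If $u^*$ is a convex combination of stage payoffs $u(x)$ and $u^*_S>\cf_S$ for all $S\in\mathcal I$, then $u^*$ is the payoff of a public PCE for all $\delta$ close enough to $1$.
\end{theorem}

The case $\mathcal S=\emptyset$ is their Theorem~4, on publicly observed transfers.

\section{Conclusion}\label{sec:end}

The coalitional folk theorem does not need a scapegoat to suffer forever. A fixed number of periods suffices, however patient the players are, and this allows incentives to be checked with undiscounted sums. The lists used here were chosen for ease of verification. As the Prisoner's Dilemma shows, particular games admit much shorter ones.

\appendix
\section{Appendix}

Throughout, $F$ is a finite set with $K$ elements, and $\R^F$ has the Euclidean inner product. A \emph{list} is a finite sequence $s=(s_0,s_1,\dots)$ in $F$. A \emph{tail} of a list is what remains after deleting an initial segment; the whole list and the empty list both count as tails. For $z\in\R^F$, write
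\[
z(s):=\sum_t z(s_t)\qquad\text{and}\qquad z^\delta(s):=\sum_t\delta^tz(s_t).
\]

\subsection{Proof of Theorem~\ref{thm:main} on p.~\pageref{thm:main}}

\paragraph{Preliminary Results.} The first lemma provides the equilibrium path, and the second provides the punishments.

\begin{lemma}\label{lem:path}
Let $\lambda$ be a probability vector on $F$, and let $1-1/K<\delta<1$. There is a path $(\hat a_t)_{t\ge0}$ in $F$ such that, for every $z\in[-1,1]^F$ with $\ip{\lambda}{z}=0$, the sum $\sum_{\tau\ge0}\delta^\tau z(\hat a_{t+\tau})$ equals $0$ at $t=0$ and lies in $[-K,K]$ at every $t$.
\end{lemma}

\begin{proof}
Put $p_0:=K\lambda$. Given a nonnegative vector $p_t\in\R^F$ whose entries sum to $K$, pick $\hat a_t$ with $p_t(\hat a_t)\ge1$, and define $p_{t+1}$ by
\[
\delta p_{t+1}=p_t-\mathbf 1_{\hat a_t}+\big(1-K(1-\delta)\big)\lambda ,
\]
where $\mathbf 1_a$ is the indicator of $a$. Then $p_{t+1}$ is again nonnegative with sum $K$. Hence $X_t:=\ip{p_t}{z}$ satisfies $X_0=0$, $|X_t|\le K$, and $X_t=z(\hat a_t)+\delta X_{t+1}$. Iterating the last identity shows that $X_t$ is the sum in the statement.
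\end{proof}

\begin{lemma}\label{lem:words}
Let $(z_i)$ be a finite family of unit vectors in $\R^F$. Let $a^i\in F$ satisfy $z_i(a^i)<0$, with $a^i=a^j$ whenever $z_i=z_j$. For each $M\ge0$ there are nonempty lists $P^i$ such that, for all $i,j$ and every tail $s$ of $P^j$, one of the following holds:
\begin{itemize}
\item[(a)] $z_i(s)>z_i(P^i)+M$;
\item[(b)] $z_i(s)\ge z_i(P^i)$, $z_i=z_j$, and $s$ begins with $a^i$.
\end{itemize}
\end{lemma}

\begin{proof}
Distinct unit vectors have inner product less than $1$. So there is $\gamma>0$ such that $z_i(a^i)\le-\gamma$ for all $i$, and $\ip{z_i}{z_i-z_j}\ge\gamma$ whenever $z_i\ne z_j$. Fix an integer $L$ with $\gamma L>M+4K$, and fix an order on $F$. Let $w^j$ be the first minimizer of $z_j$ on $F$. Let $R^j$ list the elements of $F$ in order, with $a$ repeated $\lfloor L^2(1-z_j(a))\rfloor$ times. Since $|z_j(a)|\le1$, these counts are nonnegative and $R^j$ has at most $2KL^2$ entries. Define
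\[
P^j:=\big(\underbrace{a^j,\dots,a^j}_{L},\ \underbrace{w^j,\dots,w^j}_{L^3},\ R^j\big).
\]
Note that
\begin{equation}\label{eq:own}
z_i(w^i)\le z_i(a^i)\le-\gamma\qquad\text{and}\qquad z_i(P^i)\le L^3z_i(w^i)+z_i(R^i).
\end{equation}
Let $s$ be a tail of $P^j$, and put $D:=z_i(s)-z_i(P^i)$.

\smallskip\noindent\underline{Case 1}: \emph{$s$ is a tail of $R^j$.} Both $s$ and $R^i$ have at most $2KL^2$ entries, so \eqref{eq:own} gives $D\ge\gamma L^3-4KL^2>M$.

\smallskip\noindent\underline{Case 2}: \emph{$s$ starts before $R^j$, and $z_i=z_j$.} Then $P^j=P^i$, and $s$ arises from it by deleting $t\ge0$ entries, each equal to $a^i$ or $w^i$. So $D\ge\gamma t$. This gives (b) if $t<L$ and (a) if $t\ge L$.

\smallskip\noindent\underline{Case 3}: \emph{$s$ starts before $R^j$, and $z_i\ne z_j$.} Since $z_i(w^i)\le\min\{0,z_i(w^j)\}$, we have $z_i(s)\ge-L+L^3z_i(w^i)+z_i(R^j)$. The count of $a$ in $R^j$ minus its count in $R^i$ is within $1$ of $L^2(z_i(a)-z_j(a))$. Hence, by \eqref{eq:own},
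\[
D\ge z_i(R^j)-z_i(R^i)-L\ge L^2\ip{z_i}{z_i-z_j}-K-L\ge L(\gamma L-1)-K>M.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}\mbox{}

\smallskip\noindent\underline{Part 1}: \emph{No PCE pays player $i$ less than $\cm_i$.}

\smallskip\noindent Let $\sigma$ be a PCE and put $\ell:=\inf_hU_i(h|\sigma)$, which is finite. At any history $h$, coalition $C(i)$ can block with some $a'$ such that $v_i(a')\ge\cm_i$. One of its members does not gain. They all rank paths identically, so $i$ does not gain. Thus $U_i(h|\sigma)\ge(1-\delta)\cm_i+\delta\ell$. Taking the infimum over $h$ gives $\ell\ge\cm_i$.

\medskip\noindent\underline{Part 2}: \emph{Each $v^*\in\fcr$ is a PCE payoff for all $\delta$ close to $1$.}

\paragraph{Normalization.} Let $a^i$ attain the minimum that defines $\cm_i$, with the same choice for equivalent players. Write $v^*=\sum_{a\in F}\lambda(a)v(a)$ for a finite set $F\subseteq A$ and a probability vector $\lambda$. By adding finitely many points of weight zero, arrange that $F$ contains every $a^i$, and that the vectors $v(a)-v^*$ with $a\in F$ span those with $a\in A$. For $a\in A$, put
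\[
z_i(a):=k_i\big(v_i(a)-v_i^*\big),\qquad m_i:=k_i\big(\cm_i-v_i^*\big)<0,
\]
where $k_i>0$ makes the restriction of $z_i$ to $F$ a unit vector. This is possible because reflexivity gives $v_i(a^i)\le\cm_i<v^*_i$. We have $z_i(a^i)<0$ and $\ip{\lambda}{z_i}=0$. Player $i$ ranks paths by their \emph{excess} $\sum_t\delta^tz_i(a_t)$, and zero excess means a payoff of $v_i^*$.

Moreover, $z_i=z_j$ on $F$ if and only if $i\in C(j)$. Indeed, $v_j=kv_i+c$ with $k>0$ implies $v_j^*=kv_i^*+c$, so the two unit vectors are positive multiples of each other and hence equal. Conversely, if $z_i=z_j$ on $F$, then by the spanning property $z_i=z_j$ on $A$, so the utilities are equivalent.

\paragraph{The discount factor.} Choose $b\ge0$ with $z_i(a)\le b$ for all $i$ and all $a\in A$. Take the lists $P^i$ from Lemma~\ref{lem:words} with $M=b+K$. For all $i,j$ and every tail $s$ of $P^j$, one of the following holds at $\delta=1$:
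\begin{align}
b+\delta z_i^\delta(P^i)&<z_i^\delta(s)-K;\label{eq:A}\\
m_i+\delta z_i^\delta(P^i)&<z_i^\delta(s),\quad z_i=z_j,\quad\text{and $s$ begins with $a^i$.}\label{eq:B}
\end{align}
These are finitely many strict inequalities between polynomials in $\delta$. They therefore persist on an interval $(\underline\delta,1)$ with $1-1/K\le\underline\delta<1$. Fix $\delta$ in this interval, and take the path $(\hat a_t)$ from Lemma~\ref{lem:path}.

\paragraph{The plan.} The plan keeps track of a player $j$ and a tail $s$ of $P^j$. Initially $j=1$ and $s$ is empty. If $s$ is nonempty, the default is its first entry. If $s$ is empty, the default follows $(\hat a_t)$, which restarts from $\hat a_0$ each time a list runs out.

If exactly one coalition $C$ blocks, its scapegoat $i$ is the first member of $C\setminus C(j)$, or the first member of $C$ if $C\subseteq C(j)$. The pair $(j,s)$ then becomes $(i,P^i)$. After any other outcome, $j$ stays the same and $s$ loses its first entry, if it has one.

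By Lemma~\ref{lem:path}, the path $(\hat a_t)_{t\ge0}$ has zero excess for every player, so the plan pays $v^*$. For the same reason, player $i$'s continuation excess is exactly $z_i^\delta(s)$ when $s$ is nonempty. When $s$ is empty, it is at least $-K=z_i^\delta(s)-K$.

\paragraph{Incentives.} Suppose that $C$ blocks at $(j,s)$ and chooses $a'$. Its scapegoat $i$ obtains the excess $z_i(a')+\delta z_i^\delta(P^i)$. If \eqref{eq:A} holds, she loses, because $z_i(a')\le b$. If \eqref{eq:B} holds, then $s$ is nonempty, the default is $a^i$, and $i\in C(j)$. The rule picks such a scapegoat only when $C\subseteq C(j)=C(i)$. Hence $a'\in E_{C(i)}(a^i)$, so $z_i(a')\le m_i$, and she loses again. The plan is therefore a PCE.\footnote{Without monotonicity, replace $E_{C(i)}(a)$ by $\bigcup_{C\subseteq C(i)}E_C(a)$ in the definition of $\cm_i$, as Ali and Liu do. The proof is the same, with the block in Part 1 made by a suitable subcoalition of $C(i)$.}\qed

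\subsection{Proof of Theorem~\ref{thm:TU} on p.~\pageref{thm:TU}}

\noindent\underline{Part 1}: \emph{No public PCE pays $S\in\mathcal I$ less than $\cf_S$.}

\smallskip\noindent Let $\sigma$ be a public PCE and put $\ell:=\inf_hU_S(h|\sigma)$, which is finite by assumption. At any $h$, coalition $S$ can block, pay nothing to outsiders, and obtain a total of at least $(1-\delta)\cf_S+\delta\ell$. Payments within $S$ do not affect continuation play. If this total exceeded $U_S(h|\sigma)$, such payments could therefore make every member gain. So $U_S(h|\sigma)\ge(1-\delta)\cf_S+\delta\ell$ for all $h$, and $\ell\ge\cf_S$.

\medskip\noindent\underline{Part 2}: \emph{The vector $u^*$ is a public PCE payoff for all $\delta$ close to $1$.}

\smallskip\noindent Like Ali and Liu, I treat each $S\in\mathcal I$ as a player and let the scapegoat depend on realized payoffs. Let $a^S$ attain $\cf_S$ and put $x^S:=(a^S,0)$. Carry out the normalization above with pairs $x$, coalitions $S\in\mathcal I$, and $u,u^*,\cf_S,x^S$ in place of alternatives, players, and $v,v^*,\cm_i,a^i$. This yields a finite set $F$ of pairs, functions $z_S$, and numbers $m_S<0$.

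The functions $z_S$ are distinct. For if $S\ne S'$, we may assume that there is $i\in S\setminus S'$, and a payment to $i$ from a member of $S'$ lowers $z_{S'}$ without lowering $z_S$. By the spanning property, they are also distinct on $F$.

Suppose that $C$ blocks at $(J,s)$ and that the pair $x'$ results. Choose the scapegoat $S$ by the first rule that applies:
\begin{itemize}
\item[(i)] if $C\in\mathcal I$, then $S=C$;
\item[(ii)] if some $i\in C$ has $z_{\{i\}}(x')\le m_{\{i\}}$, then $S=\{i\}$ for the first such $i$;
\item[(iii)] otherwise, $S=\{i\}$ for the first $i\in C$ with $\{i\}\ne J$, which exists as $|C|\ge2$.
\end{itemize}
Defaults lie in the finite set $F$, so payments from outsiders are bounded, and $u_C(x')$ is bounded above. In (iii), every member's payoff is bounded below, so each is also bounded above. Hence $z_S(x')\le b$ in all three cases, for a constant $b\ge0$ that depends on neither the lists nor $\delta$.

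With this $b$ and this scapegoat rule, build the plan as before. It pays $u^*$ and has bounded continuation payoffs. It is public, because transfers are consulted only when $C\notin\mathcal S$.

If \eqref{eq:A} holds, the block lowers the total payoff of $S$. If \eqref{eq:B} holds, then $S=J$, which excludes (iii), and the default is $x^S$. In (i), outsiders then pay nothing to $S$, so $z_S(x')\le m_S$. In (ii), this inequality holds by the choice of $S$. The total payoff of $S$ thus falls in every case, and so some member of $S\subseteq C$ loses.\qed

\end{document}
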